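\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\bf Universe acceleration and nonlinear electrodynamics without averaging}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Magnetic universes of nonlinear electrodynamics are usually obtained by inserting an averaged field into Einstein's equations. We prove that the averaging can be removed. For any ghost-free, nonconformal Lagrangian ${\cal L}({\cal F})$, the averaged Friedmann solutions are limits of exact weak solutions with one force-free electromagnetic field and a $C^{1,1}$ metric. Without a plasma current no such limit exists. In Kruglov's model this gives exact inflating universes with bounded curvature, and geodesically complete closed universes. With a small Maxwell term added, we obtain a complete universe with arbitrarily many e-folds of acceleration followed by a radiation era. Its field obeys the local conditions of stability and causality almost everywhere, including the accelerated phase.
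\end{abstract}

\section{Introduction}

Cosmological data point to accelerated expansion both today and in the very early universe. It is usually explained by a cosmological constant, a scalar field, or a change of the gravitational action. Nonlinear electrodynamics (NLE) offers another route, because a strong magnetic field can then have negative pressure \cite{DeLorenci,Novello}. Kruglov \cite{Kruglov} studied the Lagrangian density
\begin{equation}
{\cal L}=-\frac{{\cal F}}{1+2\beta{\cal F}},\qquad {\cal F}=\frac14F_{\mu\nu}F^{\mu\nu}.
\label{K}
\end{equation}
He found a Friedmann-Robertson-Walker (FRW) universe with bounded curvature which passes from a de Sitter stage to the radiation era. Its squared sound speed is positive only after the acceleration has ended.

Two problems remain in this model and in its later variants, such as Ref.~\cite{Ovgun}. First, one electromagnetic field is never isotropic, so its stress is replaced by the Tolman-Ehrenfest average \cite{Tolman}. To our knowledge, it has not been shown that any solution of the unaveraged equations is close to the resulting spacetime. Exact solutions are known if one gives up isotropy \cite{Breton} or uses three gauge fields. In the latter case stable inflation is possible \cite{Piazza}. Second, the one-field models examined in Ref.~\cite{Garcia} are unstable or singular. Russo and Townsend \cite{Russo} proved that a one-field theory which is causal at all field strengths obeys the strong energy condition, so it cannot produce acceleration.

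Here we address both problems with one minimally coupled field. Theorem 1 shows that the averaged universes are limits of exact solutions, once the plasma that screens the electric field is included in the force-free approximation. Theorem 2 gives an exact inflating solution whose field never enters the unstable range. The solutions are weak: the field is bounded but need not be continuous.

The proof uses convex integration in the form developed in Refs.~\cite{Muller,DeLellis}. The closest results known to us are nonrelativistic and do not include gravity. They concern stationary Euler flows with prescribed speed \cite{Choffrut} and bounded solutions of ideal magnetohydrodynamics \cite{Faraco}. From the latter we take the idea of placing the oscillations inside Euler potentials. Short-wave limits of metrics were studied in Refs.~\cite{Burnett,Green}.

The signature is $(-,+,+,+)$, the speed of light is $1$, and $\kappa^2=8\pi G$. A bar marks FRW quantities. Tensor norms are taken in the comoving orthonormal frame.

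\section{Nonlinear electrodynamics and averaged cosmology}

Let ${\cal L}({\cal F})$ be smooth. The energy-momentum tensor is
$T_{\mu\nu}=-{\cal L}_{\cal F}F_{\mu\alpha}F_\nu{}^{\alpha}+{\cal L}g_{\mu\nu}$.
In a perfectly conducting plasma the electric field vanishes in the local rest frame. Hence $F\wedge F=0$ and ${\cal F}=b^2/2>0$, where $b$ is the magnetic field in that frame. Define
\begin{equation}
\rho(b)=-{\cal L}(b^2/2),\qquad q(b)=b\rho'(b),\qquad \tau(b)=4\rho-2q .
\end{equation}
Then
\begin{equation}
T=qP-\rho g,\qquad P_{\mu\nu}=b^{-2}F_{\mu\alpha}F_\nu{}^\alpha ,
\label{T}
\end{equation}
where $P$ projects onto the spacelike plane of $F$. As in Ref.~\cite{Kruglov}, we neglect the energy of the plasma. The equations are
\begin{equation}
G_{\mu\nu}=\kappa^2T_{\mu\nu},\qquad dF=0,\qquad F\wedge F=0,\qquad {\cal F}>0 .
\label{exact}
\end{equation}
The Bianchi identity gives $\nabla^\mu T_{\mu\nu}=0$. This is the conservation form of the force-free condition $F_{\mu\nu}J^\nu=0$, where $J^\mu=\nabla_\nu(-{\cal L}_{\cal F}F^{\mu\nu})$ is the plasma current \cite{Komissarov,Freytsis}.

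By an \emph{exact solution} we mean a locally $C^{1,1}$ metric and a locally bounded $F$ for which $dF=0$ holds as a distribution and the rest of (\ref{exact}) holds almost everywhere. Then $\nabla^\mu T_{\mu\nu}=0$ holds as a distribution, as one sees by mollifying the metric. If $u$ is the plasma four-velocity, Eqs.~(\ref{T}) and (\ref{exact}) give
\begin{equation}
R=\kappa^2\tau(b),\qquad R_{\mu\nu}u^\mu u^\nu=\kappa^2(q-\rho).
\label{ricci}
\end{equation}

The averaging prescription takes the fields to be isotropic with zero mean, with $\langle E^2\rangle=\sigma\bar b^2$ and $\langle B^2\rangle=(1+\sigma)\bar b^2$. It replaces $P$ by
\begin{equation}
\bar Z=\sigma\,n\otimes n+\frac{2+\sigma}{3}(\bar g+n\otimes n),
\label{Zbar}
\end{equation}
where $n$ is the unit normal to the slices $t={\rm const}$. The density and pressure become
\begin{equation}
\bar\rho=\rho(\bar b)+\sigma q(\bar b),\qquad \bar p=-\rho(\bar b)+\frac{2+\sigma}{3}q(\bar b).
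\label{av}
\end{equation}
For the model (\ref{K}) these are Eqs.~(4) and (5) of Ref.~\cite{Kruglov}. The magnetic universe is the case $\sigma=0$.

We interpret averages as weak limits. For a locally bounded sequence, $F_j\rightharpoonup F$ means that the means over every fixed bounded region converge. The source-free field equation used in Ref.~\cite{Kruglov} is not compatible with the prescription.

\medskip\noindent{\bf Proposition 1.} {\it Let ${\cal L}_{\cal F}<0$ for ${\cal F}\ge0$. Suppose that $g_j\to\bar g$ locally uniformly, $F_j\rightharpoonup0$, ${\cal F}_j\ge0$, and $dF_j=d({\cal L}_{\cal F}*F_j)=0$. Then ${\cal F}_j\to0$ in $L^1_{\rm loc}$.}

\medskip\noindent{\it Proof.} This is the div-curl argument of Murat and Tartar \cite{Tartar}. On a coordinate ball write $F_j=dA_j$ in the Coulomb gauge of a Euclidean metric. Then $A_j$ tends weakly to zero in $H^1$, and hence strongly in $L^2$. For a test function $\chi\ge0$,
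\[
\int\chi\,F_j\wedge{\cal L}_{\cal F}*F_j=-\int d\chi\wedge A_j\wedge{\cal L}_{\cal F}*F_j\to0 .
\]
Up to orientation, the left side is $2\int\chi{\cal L}_{\cal F}{\cal F}_j\,dV$. Its integrand has one sign, and ${\cal L}_{\cal F}$ is bounded away from zero. $\square$

\medskip
So the plasma current is necessary. Our main result is that it is also sufficient.

\medskip\noindent{\bf Theorem 1.} {\it Let $I\subset(0,\infty)$ be an open interval on which $\rho'>0$ and $\tau'\ne0$, and let $\delta>0$. Let $\bar g$ be a smooth FRW metric on $M=(t_-,t_+)\times\Sigma$, where $\Sigma$ is $\mathbb R^3$, $\mathbb T^3$, $\mathbb S^3$ or $\mathbb H^3$. Assume that it solves Einstein's equations with the source (\ref{av}), for smooth functions $\bar b(t)\in I$ and $0<\sigma(t)<\sinh^2\delta$. Then for every continuous function $\varepsilon>0$ on $M$ there is an exact solution $(g,F=dA)$ on $M$, with $b$ and $A$ continuous, such that
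\begin{gather}
|g-\bar g|+|\bar\nabla(g-\bar g)|+|b-\bar b|+|A|\le\varepsilon,\label{est1}\\
|\bar\nabla^2(g-\bar g)|\le C\kappa^2q(\bar b),\qquad |E|\le b\sinh\delta .\label{est2}
\end{gather}
Here $E$ is the electric field on the slices $t={\rm const}$. The constant $C$ depends only on $\delta$ and is bounded for $\delta\le1$.}

\medskip
The proof is given in the Appendix. The condition $\rho'>0$ excludes ghosts, and $\tau'\neq0$ means that the trace of $T$ varies with the field.

The averaging rules now follow. Let $\varepsilon\to0$. Then $A\to0$ gives $F\rightharpoonup0$. The Einstein tensor is linear in the second derivatives of the metric, so (\ref{est1}) and (\ref{est2}) give $G[g]\rightharpoonup G[\bar g]$. Since $b\to\bar b$, Eq.~(\ref{T}) yields $P\rightharpoonup\bar Z$.

There is also a converse. Suppose that exact solutions with locally uniformly bounded fields converge in $C^1_{\rm loc}$ to an FRW metric, and that $b\to\bar b(t)\in I$ in $L^1_{\rm loc}$. Then $F_{\mu\alpha}F_\nu{}^\alpha\rightharpoonup\bar b^2Z_{\mu\nu}$, where $Z$ has trace $2$ and $Z(n,n)\ge0$. By the limiting Einstein equations $Z$ is isotropic. Thus Eq.~(\ref{av}) holds with some $\sigma\ge0$.

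\section{Cosmic evolution}

For constant $\sigma$, energy conservation reads $(\rho'+\sigma q')\,d\bar b=-(2+4\sigma)q\,da/a$, where $a$ is the scale factor. The averaged equations therefore become
\begin{equation}
\bar b\,q^\sigma a^{2+4\sigma}={\rm const},\qquad
\dot a^2=\frac{\kappa^2}{3}\bar\rho a^2-\mathsf k,\qquad
\frac{\ddot a}{a}=\frac{\kappa^2}{3}\left[\rho-(1+\sigma)q\right],
\label{fried}
\end{equation}
where $\mathsf k=0,\pm1$ is the spatial curvature. For the Lagrangian (\ref{K}), with $y=\beta b^2$,
\begin{equation}
\rho=\frac{b^2}{2(1+y)},\qquad q=\frac{b^2}{(1+y)^2},\qquad \tau=8\beta\rho^2 .
\end{equation}
Theorem 1 applies with $I=(0,\infty)$. If $\sigma<1/2$, then $bq^\sigma$ increases from $0$ to $\infty$, so (\ref{fried}) determines $\bar b(a)$ for all $a>0$.

Take first $\mathsf k=0$. As $a\to0$ we have $\bar\rho\to1/(2\beta)$, and as $a\to\infty$ we have $\bar\rho\sim{\rm const}\cdot a^{-4}$. The solution exists for all $t$. As $\sigma\to0$ it converges smoothly on compact sets to the solution of Ref.~\cite{Kruglov}, which has $\bar b=B_0/a^2$.

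Apply Theorem 1 with $\sigma=\delta^2/2$ and let $\delta,\varepsilon\to0$. The resulting exact solutions converge in $C^1_{\rm loc}$ to Kruglov's spacetime. Using $F_{i\alpha}F_k{}^\alpha=B^2g_{ik}-B_iB_k-E_iE_k$, we find
\begin{equation}
\frac{|E|}{b}\to0,\qquad |B|\to\frac{B_0}{a^2},\qquad B_i\rightharpoonup0,\qquad B_iB_k\rightharpoonup\frac{B_0^2}{3a^4}\bar g_{ik},
\end{equation}
where the first two limits are locally uniform. These are the assumptions of the magnetic universe, now derived.

Each of these exact solutions has the advertised physical properties. By (\ref{est1}), the expansion rate of the slices is close to that of $\bar g$ at every point. By (\ref{ricci}),
\begin{equation}
R_{\mu\nu}u^\mu u^\nu=\frac{\kappa^2b^2(1-\beta b^2)}{2(1+\beta b^2)^2},
\end{equation}
so gravity is repulsive wherever $\beta b^2>1$. The function $q$ is bounded and vanishes at both ends of the evolution. Choose $\varepsilon$ bounded and tending to zero there as well. Then (\ref{est2}) shows that the whole Riemann tensor is bounded. The Kretschmann scalar tends to $2\kappa^4/(3\beta^2)$ in the past and to zero in the future.

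The flat FRW solution is nevertheless past incomplete, because $\int_{-\infty}a\,dt$ converges. Completeness can be obtained with $\mathsf k=1$. At $\sigma=0$ the maximum of $\kappa^2\bar\rho a^2/3$ is $\kappa^2B_0/(12\sqrt\beta)$. If this exceeds $1$, then $\dot a^2$ has two simple zeros and $a(t)$ is periodic. This persists for small $\sigma>0$, and the next statement applies to the corresponding exact solutions.

\medskip\noindent{\bf Proposition 2.} {\it Let $\Sigma=\mathbb S^3$, and let $a(t)$ be positive, periodic and $C^{1,1}$. Let a $C^{1,1}$ metric $g$ obey $|g-\bar g|+|\bar\nabla(g-\bar g)|\le\varepsilon(t)$, with $\varepsilon$ small and integrable over $\mathbb R$. Then all causal geodesics of $g$ are complete.}

\medskip\noindent{\it Proof.} Let $v$ be the tangent in an affine parameter $s$, with $g(v,v)=-e$ and $e\in\{0,1\}$. Then $|v|\le{\rm const}\cdot|v^0|$, and
\[
\frac{dv^0}{ds}=-\frac{\dot a}{a}\left[(v^0)^2-e\right]+O(\varepsilon)(v^0)^2 .
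\]
Hence $\Psi=a^2[(v^0)^2-e]$ obeys $|d\Psi/dt|\le{\rm const}\cdot\varepsilon(1+|\Psi|)$. By Gronwall's inequality $v^0$ is bounded. On a bounded interval of $s$ the tangent stays in a compact set, so the geodesic can be continued. $\square$

\subsection{Wave speeds and causality}

Consider a uniform field $b$ along the $z$ axis and perturb it to $F=b\,d(x^1-\zeta^1)\wedge d(x^2-\zeta^2)$. Up to a total derivative, the quadratic Lagrangian is
\[
\frac q2\left[\dot\zeta^2-(\partial_z\zeta)^2\right]-\frac{b^2\rho''}{2}(\partial_1\zeta^1+\partial_2\zeta^2)^2 .
\]
The two modes obey
\begin{equation}
\omega^2=k_z^2,\qquad \omega^2=k_z^2+c^2k_\perp^2,\qquad c^2=\frac{b\rho''}{\rho'} .
\end{equation}
These are the familiar light cones of ${\cal L}({\cal F})$ theories \cite{Schellstede}. There are no ghosts, gradient instabilities or superluminal modes if $\rho'>0$ and $0<c^2<1$. The criterion used in Refs.~\cite{Kruglov,Garcia} is instead $0<c_s^2\le1$, where at constant $\sigma$
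\begin{equation}
c_s^2=\frac{d\bar p}{d\bar\rho}=\frac{2c^2-1+\sigma(1+c^2)}{3\left[1+\sigma(1+c^2)\right]} .
\end{equation}
Both criteria hold if
\begin{equation}
\rho'>0,\qquad \tfrac12<c^2<1 .
\label{good}
\end{equation}

If $\rho(0)=0$, then $q-\rho=\int_0^bx\rho''(x)\,dx$. Acceleration at some $b$ therefore requires $c^2<0$ at a smaller field, in agreement with Ref.~\cite{Russo}. A homogeneous magnetic universe, in which $b=B_0/a^2$, must cross this unstable range on its way to the radiation era. The solutions of Theorem 1 can jump over it, because energy can pass from $b$ to the plasma motion measured by $\sigma$.

In the model (\ref{K}), $c^2=(1-3y)/(1+y)$ is negative at all strong fields. We therefore add a small Maxwell term:
\begin{equation}
{\cal L}=-\lambda{\cal F}-(1-\lambda)\frac{{\cal F}}{1+2\beta{\cal F}},\qquad 0<\lambda\le10^{-4}.
\label{KL}
\end{equation}
The weak-field limit is unchanged.

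\medskip\noindent{\bf Theorem 2.} {\it The theory (\ref{KL}) has exact solutions on $\mathbb R\times\mathbb S^3$ which have bounded curvature, are causally geodesically complete, and obey (\ref{good}) almost everywhere. They can be chosen arbitrarily close in $C^1$ to a periodic FRW universe. In each cycle that universe accelerates for at least $\frac1{16}\ln\frac1{112\lambda}$ e-folds and then enters a radiation era.}

\medskip\noindent{\it Proof.} We have
\[
\rho'=b\left[\lambda+\frac{1-\lambda}{(1+y)^2}\right]>0,\qquad
\tau'=2(\rho'-b\rho'')=\frac{8(1-\lambda)by}{(1+y)^3}>0 .
\]
Thus $c^2<1$ for all $b>0$. The inequality $c^2>1/2$ is equivalent to
\[
\lambda>(1-\lambda)\frac{7y-1}{(1+y)^3}.
\]
It holds for $y\le1/7$ and for $y\ge y_*=\sqrt{7/\lambda}$.

Fix $0<\sigma\le1/2$ and put $y_0=1/(4\lambda)$. For $y_*\le y\le y_0$ we have $\beta q\le\lambda y+1/y<0.26$ and $\beta\rho>0.49$. By (\ref{fried}), $\ddot a>0$ throughout this range.

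Start at $\beta\bar b^2=y_0$, with $a$ chosen so that $\dot a=0$. The universe expands with acceleration until $\beta\bar b^2=y_*$. Here $q$ increases with $b$, so the first of Eqs.~(\ref{fried}) gives
\[
\Delta\ln a\ge\frac{\ln(y_0/y_*)}{2(2+4\sigma)}\ge\frac1{16}\ln\frac1{112\lambda}.
\]

At this moment replace $\bar b$ by $b_1=(8\beta)^{-1/2}$, and replace $\sigma$ by
\[
\sigma_1=\frac{\bar\rho-\rho(b_1)}{q(b_1)}>0 .
\]
The density $\bar\rho$, and hence $\dot a$, is continuous. Continue with constant $\sigma_1$. The field now decreases from $b_1$, and $\ddot a<0$ because $q>\rho$. Also $\bar\rho-3\bar p=\tau=O(\beta\bar b^4)$, so $\bar p/\bar\rho$ approaches $1/3$ as the field is diluted. Since $a^2\bar\rho\to0$ for large $a$, the scale factor reaches a maximum in finite time. Reflection at the turning points gives a periodic $C^{1,1}$ function $a(t)$, which is smooth except at the jumps.

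Apply Theorem 1 on each open interval between jumps, with $\sinh^2\delta>\max(\sigma,\sigma_1)$. Take $\varepsilon(t)$ integrable, tending to zero at the jumps, and so small that $b$ stays in the open set (\ref{good}). At a jump, $g-\bar g$, its first derivatives and $A$ tend to zero from both sides. The second derivatives of $g-\bar g$ and the field $F$ remain bounded. The pieces therefore join to a $C^{1,1}$ metric, and $F=dA$ holds across the jump. The curvature is bounded by (\ref{est2}), and completeness follows from Proposition 2. $\square$

\section{Conclusion}

The magnetic universe of NLE is a limit of exact solutions with one force-free field, and it is not a limit of source-free solutions. For Kruglov's Lagrangian, inflation, the radiation era and the boundedness of curvature all survive without averaging. Closed solutions can also be geodesically complete. With a small Maxwell term, the local conditions of stability and causality can hold during the accelerated phase as well.

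These are existence results. The current is only a distribution, and we do not claim that the solutions are determined by their initial data. Condition (\ref{good}) is the usual local test of short-wave propagation, not a proof of dynamical stability. In Theorem 2 the time of the jump is chosen, and many e-folds require an exponentially small $\lambda$. It remains open whether a plasma with small resistivity selects such solutions.

\vspace{5mm}
\noindent\textbf{Appendix}
\vspace{3mm}

We prove Theorem 1. The Einstein tensor of a smooth metric is treated as the stress of a mixture of flux tubes and field-free gaps. Short-wave changes of $g$ and $F$ then raise the fraction $\theta$ occupied by tubes from $0$ to $1$.

\medskip\noindent{\it States.}
Fix Minkowski space with a future unit vector $n$. Norms are Euclidean in a frame with $e_0=n$, and $r(u)$ is the rapidity of $u$ relative to $n$. We omit tensor product signs.

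Let ${\cal N}$ be the set of forms $f=e_1\wedge e_2$ with $e_1,e_2$ orthonormal and spacelike. Put $P_f=e_1e_1+e_2e_2$. Call $f$ \emph{admissible} if its plane is orthogonal to a unit timelike $u$ with $r(u)<\delta$. Equivalently, $P_f(n,n)<\sinh^2\delta$.

Let ${\cal Y}$ be the affine space of pairs $Y=(Z,W)$, where $Z$ is symmetric with trace $2$ and $W$ has rank four. For a unit spacelike $\xi$, let $\Lambda_\xi$ be the linear space of the pairs
\[
\Delta(\xi,D)=(D,-2\xi\xi D),\qquad D\ \text{symmetric},\quad {\rm tr}\,D=0,\quad D\xi=0 .
\]
A \emph{$\Lambda$-segment} is a segment whose direction lies in some $\Lambda_\xi$.

Put $C_0=12\cosh^32\delta$ and $C_1=2C_0\cosh\delta$. Let ${\cal S}_0\subset{\cal Y}$ consist of the pairs for which, in some orthonormal frame $(u,e_1,e_2,e_3)$,
\begin{gather*}
Z=\sigma uu+\sum p_ie_ie_i,\qquad \sigma>0,\qquad 0<p_i<1+\sigma,\\
r(u)+{\rm arsinh}\sqrt\sigma<\delta,\qquad |W|+C_0\sqrt{\sigma+\min p_i}<C_1 .
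\end{gather*}
The trace condition is $\sum p_i=2+\sigma$. Such a $Z$ is a positive definite form, and its eigenvalue $-\sigma$ is simple. Hence $\sigma$, $u$ and the unordered $p_i$ vary continuously with $Z$. So ${\cal S}_0$ is open and bounded, and it contains $(\bar Z,0)$.

Let ${\cal S}$ be obtained from ${\cal S}_0$ by repeatedly adding $\Lambda$-segments whose ends are already in the set. It is open, because these segments can be translated. It lies in the convex hull of ${\cal S}_0$.

A \emph{chain} starts from an admissible $f$, with $\theta_0=1$ and $Y_0=(P_f,W_0)$, where $|W_0|<C_1$. It has $\ell\ge1$ steps
\begin{equation}
\theta_i=(1-s_i)\theta_{i-1},\qquad Y_i=Y_{i-1}+s_i\Delta_i,\qquad Y_{i-1}+\Delta_i\in{\cal S}.
\label{chain}
\end{equation}
Here $\Delta_i=\Delta(\xi_i,D_i)$ with $\xi_i$ in the plane of $f$, and $0<s_i<1$. In the last step $s_\ell=1$ is also allowed. Let ${\cal U}$ be the set of all ends $(\theta_\ell,f,Y_\ell)$.

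By induction $Y_\ell=\theta_\ell Y_0+(1-\theta_\ell)Y_*$, with $Y_*$ in the convex hull of ${\cal S}$. Therefore, on ${\cal U}$,
\begin{equation}
|W|<C_1,\qquad |Z-P_f|\le{\rm const}\cdot(1-\theta).
\label{bound}
\end{equation}
Note also that $(0,f,Y)\in{\cal U}$ implies $Y\in{\cal S}$.

\medskip\noindent{\bf Lemma 1.} {\it The set ${\cal U}$ is open in $[0,1)\times{\cal N}\times{\cal Y}$. Each of its points is the end of chains with $\theta_1$ arbitrarily close to $1$.}

\medskip\noindent{\it Proof.} Take a chain. Complete the plane of $f$ to an orthonormal frame by $u$ and $e_3$, with $r(u)<\delta$. The tensor $Q=uu+e_3e_3$ is traceless and annihilates the plane of $f$. For small $\gamma>0$, the pair $(P_f+\gamma Q,W)$ lies in ${\cal S}_0$ for all $W$ near $W_0$.

Choose pairwise nonparallel unit vectors $\xi^1,\xi^2,\xi^3$ in the plane of $f$. Put three new steps $\Delta(\xi^a,\gamma Q)$, each with a small weight $\eta$, in front of the chain. Replace the data of the old first step by
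\[
s_1'=1-\frac{1-s_1}{(1-\eta)^3},\qquad D_1'=\frac{s_1D_1-3\eta\gamma Q}{s_1'} .
\]
Shift $W_0$ by $O(\eta)$ so that the old $Y_1$ is reproduced. Since ${\cal S}$ is open, for small $\eta$ this is a chain with the same end. This proves the second claim.

The tensors $D$ allowed by $\xi^1,\xi^2,\xi^3$ together span all traceless symmetric tensors. Indeed, a tensor $S$ orthogonal to all of them equals $c_ag$ on the hyperplane orthogonal to $\xi^a$. These hyperplanes all contain $u$, so the $c_a$ are equal. The quadratic form $S-c_1g$ then vanishes on three distinct hyperplanes and is zero.

We can now reach any nearby point. A small Lorentz transformation of the whole chain adjusts $f$, and the last weight adjusts $\theta$. The first three tensors $D_i$ adjust $Z$, and $W_0$ adjusts $W$. All these changes are small, so the open conditions on the chain persist. $\square$

\medskip\noindent{\bf Lemma 2.} {\it Starting from any $Y\in{\cal S}_0$, one can pass at most three times from the midpoint of a $\Lambda$-segment in ${\cal S}$ to its ends, so that every final point $Y'$ has the following property: $Y'\in{\cal S}_0$, and $(1/2,\pm f,Y')\in{\cal U}$ for some $f$.}

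\medskip\noindent{\it Proof.} Order $p_1\ge p_2\ge p_3$. Take $\gamma>0$ smaller than $1$, $\sigma$, $p_3$ and $1+\sigma-p_1$. We first move the spatial eigenvalues to $(1+\sigma-\gamma,1,\gamma)$. The required increments $d_i$ have sum zero, and $d_1>0>d_3$. Since $p_1\ge(2+\sigma-p_3)/2$, they obey $|d_i|\le\sigma+p_3$.

If $p_i\ge p_j$, adding $\pm h(e_ie_j+e_je_i)$ with $h^2=x(p_i-p_j+x)$ changes these two eigenvalues to $p_i+x$ and $p_j-x$. This is a $\Lambda$-direction, with $\xi$ the remaining spatial eigenvector. If $d_2\ge0$, transfer $d_1$ from $p_3$ to $p_1$, and then $d_2$ from $p_3$ to $p_2$. If $d_2<0$, transfer $-d_2$ from $p_2$ to $p_1$, and then $-d_3$ from $p_3$ to $p_1$.

In the resulting eigenframe add $\pm h(ue_1+e_1u)$, with $h^2=(\sigma-\gamma)(1+\sigma)$ and $\xi=e_2$. This gives
\[
Z'=\gamma u'u'+e_1'e_1'+e_2e_2+\gamma e_3e_3=P_f+\gamma Q .
\]
Here $(u',e_1')$ is the boost of $(u,e_1)$ by $\pm\alpha$, where $\sinh^2\alpha=(\sigma-\gamma)/(1+\gamma)$. Also $f=e_1'\wedge e_2$ and $Q=u'u'+e_3e_3$.

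In each step $h\le\cosh\delta\sqrt{\sigma+p_3}$, and the frame vectors have squared norm at most $\cosh2\delta$. So each step changes $W$ by at most $4h\cosh^22\delta$. It follows that
\[
|W'|\le|W|+C_0\sqrt{\sigma+p_3}<C_1,\qquad r(u')\le r(u)+{\rm arsinh}\sqrt\sigma<\delta,
\]
with margins independent of $\gamma$.

Put $\Gamma=\Delta(e_2,\gamma Q)$. For small $\gamma$, both $Y'$ and $Y'+\Gamma$ lie in ${\cal S}_0$, while $Y'-\Gamma=(P_f,W_0)$ with $|W_0|<C_1$. The one-step chain with $s_1=1/2$ and $\Delta_1=2\Gamma$ ends at $(1/2,f,Y')$. The same chain works for $-f$. All segments used lie in ${\cal S}$ by its definition. $\square$

\medskip\noindent{\it Subsolutions.}
Let $g$ be smooth, with $|g-\bar g|<1/10$ and $R[g]\in\kappa^2\tau(I)$. Define
\begin{equation}
b=\tau^{-1}(R/\kappa^2),\qquad Z=\frac{\kappa^{-2}G+\rho(b)g}{q(b)},\qquad W=\frac{\bar\nabla^2(g-\bar g)}{\kappa^2q(b)} .
\label{state}
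\end{equation}
Then ${\rm tr}\,Z=2$. We identify tangent spaces with Minkowski space by orthonormalizing a fixed comoving frame, keeping $n$ normal to the slices. Volumes are measured with $\bar g$.

Let $F=dA$ with $A$ locally Lipschitz. We call $(g,F)$ a \emph{subsolution} if $F$ is smooth on an open set of full measure, at each point of which one of the following holds:
\begin{itemize}
\item $F$ vanishes near the point and $Y=(Z,W)\in{\cal S}$. The \emph{state} is $Y$, and we set $\theta=0$.
\item $F=\theta bf\ne0$ and $(\theta,f,Y)\in{\cal U}$. The \emph{state} is this triple.
\end{itemize}
Such points are called regular. The pair $(\bar g,0)$ is a subsolution. A \emph{modification in $\Omega$} is a subsolution $(g',dA')$ for which $g'-g$ and $A'-A$ have compact support in $\Omega$. Its size is
\[
\sup\left(|g'-g|+|\bar\nabla(g'-g)|+|b'-b|+|A'-A|\right).
\]

Let $w$ belong to the disjoint union of ${\cal S}$ and ${\cal U}$. Call $z\in[0,1]$ \emph{attainable at $w$} if $w$ has a neighborhood ${\cal O}$ with the following property. Whenever a subsolution has its state in ${\cal O}$ on a relatively compact open set $\Omega$ of regular points, there are arbitrarily small modifications in $\Omega$ after which the mean of $\theta$ over $\Omega$ is at least $z$.

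Let $m(w)$ be the supremum of the attainable values. By its definition $m$ is lower semicontinuous, and $\theta\le m\le1$.

\medskip\noindent{\bf Lemma 3.} {\it (a) The function $m$ is concave on $\Lambda$-segments in ${\cal S}$. It is also concave on segments in ${\cal U}$ with fixed $f$, if one end has $\theta>0$ and the $Y$-direction lies in $\Lambda_\xi$ with $\xi$ in the plane of $f$.

(b) If $(0,f,Y)\in{\cal U}$, then $m(0,f,Y)\ge m(Y)$.

(c) If $Y\in{\cal S}$ and $(1/2,\pm f,Y)\in{\cal U}$, then $m(Y)\ge\min_\pm m(1/2,\pm f,Y)$.}

\medskip\noindent{\it Proof.} In each case we work in a small coordinate ball about an arbitrary point $x_0\in\Omega$. We use a large frequency $k$ and a smooth cutoff $0\le\chi\le1$, which is positive exactly in the ball and equals $1$ on most of it. We construct a modification of size $O(1/k)$ whose state lies in prescribed neighborhoods of certain target states, on open sets with nearly the required volume fractions.

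This suffices. By Vitali's theorem, finitely many disjoint such balls cover all but an arbitrarily small part of $\Omega$. We then apply the definition of $m$ on the target sets and use $\theta\ge0$ on the rest. The volume fractions follow from the equidistribution of the phase $kX$ when $dX\ne0$. Where $F\ne0$ we use Darboux's theorem to write $F=dX\wedge dU$ locally. Here $dX(x_0)$ can be any nonzero covector in the plane of $F(x_0)$.

(a) Let $w=sw_++(1-s)w_-$ with $0<s<1$ and $Y_+-Y_-=\Delta(\xi,D)$. In the case of ${\cal U}$ we may assume $\theta_\pm>0$, by shortening the segment and using semicontinuity.

Choose $X$ with $dX(x_0)$ close to $\xi$, and with $F=dX\wedge dU$ if $F\ne0$. Projecting $D$, we obtain a nearby smooth field $\tilde D$ which is symmetric and traceless and annihilates $\nabla X$. Let $\Phi$ be smooth and periodic, with $\varphi=\Phi''\in[-s,1-s]$. Let $\varphi$ equal $1-s$ and $-s$ on fractions of the period close to $s$ and $1-s$, respectively. Put
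\begin{equation}
g'=g-\frac{2\kappa^2q(b)\chi}{k^2\,\nabla X\cdot\nabla X}\,\Phi(kX)\tilde D .
\label{wave}
\end{equation}
The perturbation is $O(k^{-2})$ and its first derivatives are $O(k^{-1})$. It is transverse and traceless, so only the term $-\frac12\Box(g'-g)$ contributes to the Ricci tensor at order one:
\[
R'_{\mu\nu}=R_{\mu\nu}+\kappa^2q\chi\varphi(kX)\tilde D_{\mu\nu}+O(1/k).
\]
Thus $R'-R$ and $b'-b$ are $O(1/k)$. By (\ref{state}) and (\ref{wave}), $Y$ changes by $\chi\varphi\,\Delta(\tilde\xi,\tilde D)+O(1/k)$, where $\tilde\xi$ is $dX$ normalized.

If $F=0$, leave $A$ unchanged. Otherwise put
\[
X'=X+\frac{\theta_+-\theta_-}{\theta(w)}\,\frac{\chi}{k}\,\Phi'(kX),\qquad A'=A+(X'-X)\,dU .
\]
Then $F'=dX'\wedge dU$ is simple, and
\[
F'=\left[1+\chi\varphi\,\frac{\theta_+-\theta_-}{\theta(w)}\right]F+O(1/k).
\]
The bracket is bounded below by a positive constant.

In both cases the new state is as close as we wish to $w+\chi\varphi\,(w_+-w_-)$, provided that ${\cal O}$ and the ball are small and $k$ is large. The segment is a compact subset of an open set, so we have a subsolution. The targets $w_+$ and $w_-$ occupy fractions close to $s$ and $1-s$.

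(b) By Lemma 1, ${\cal U}$ contains $[0,\theta_*]$ times a neighborhood of $(f,Y)$, for some $\theta_*>0$. Fix a large $K$ and choose ${\cal O}$ so that $\theta<\theta_*/K$ in it. Let $S_k$ be a continuous staircase function with $|S_k(X)-X|\le1/k$. Its slope is $0$ on a fraction $1-1/K$ of each step and $K$ on the rest. Keep $g$ fixed and put
\[
X'=\max\{X-\eta\chi,\ \min\{S_k(X),\,X+\eta\chi\}\},\qquad A'=A+(X'-X)\,dU .
\]
For small $\eta>0$, away from finitely many hypersurfaces, $F'$ is locally one of $0$, $KF$ and $F\pm\eta\,d\chi\wedge dU$. The last two are close to $F$. Hence we have a subsolution. For $k>1/\eta$ we have $X'=S_k(X)$ wherever $\chi=1$. So $F'=0$, with a state near $Y$, on a fraction close to $1-1/K$. Since $K$ is arbitrary, (b) follows.

(c) Now $F=0$. Choose $X$ and $U$ with $dX\wedge dU=bf/2$ at $x_0$. Keep $g$ fixed and put
\[
X'=\max\{0,\ \chi/k-{\rm dist}(X,2\mathbb Z/k)\},\qquad A'=A+X'dU .
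\]
Away from a closed null set, $F'$ is locally either zero or the simple form $(\pm dX+d\chi/k)\wedge dU$. The second case holds almost everywhere on $\{\chi=1\}$, and there the state is near $(1/2,\pm f,Y)$. $\square$

\medskip\noindent{\bf Lemma 4.} {\it One has $m=1$ on ${\cal S}$ and on ${\cal U}$.}

\medskip\noindent{\it Proof.} Let $m_*=\inf_{\cal S}m$. For a chain put $m_i=m(\theta_i,f,Y_i)$. If $i\ge2$, the segment from $(\theta_{i-1},f,Y_{i-1})$ to $(0,f,Y_{i-1}+\Delta_i)$ lies in ${\cal U}$, as one sees by varying $s_i$. Parts (a) and (b) of Lemma 3 give $m_i\ge(1-s_i)m_{i-1}+s_im_*$. Since $m_1\ge\theta_1$,
\[
m_\ell-m_*\ge\frac{\theta_\ell}{\theta_1}(\theta_1-m_*).
\]
By Lemma 1 we may let $\theta_1\to1$. Thus, on ${\cal U}$,
\begin{equation}
m\ge\theta+(1-\theta)m_* .
\label{mU}
\end{equation}
Lemma 2, with parts (a) and (c) of Lemma 3, now gives $m\ge(1+m_*)/2$ on ${\cal S}_0$. By part (a) the same bound holds on ${\cal S}$. Hence $m_*\ge(1+m_*)/2$, so $m_*=1$. Equation (\ref{mU}) gives $m=1$ on ${\cal U}$. $\square$

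\medskip\noindent{\it Passage to the limit.}
Decrease $\varepsilon$ so that $|b-\bar b|\le\varepsilon$ implies $b\in I$ and $q(b)\le2q(\bar b)$. Exhaust $M$ by increasing relatively compact open sets $M_j$, and start from $(g_0,F_0)=(\bar g,0)$.

Given the subsolution $(g_{j-1},F_{j-1})$, the state is continuous at regular points. By Lemma 4 and Vitali's theorem, there is an arbitrarily small modification $(g_j,F_j)$ in $M_j$ with
\[
\int_{M_j}(1-\theta)\,dV<2^{-j}.
\]
We require its size to be below $2^{-j}\inf_{M_j}\varepsilon$. Then $g_j\to g$ in $C^1_{\rm loc}$, while $b_j\to b$ and $A_j\to A$ locally uniformly. Estimate (\ref{est1}) follows. The bound $|W|<C_1$ passes to the limit and gives the first estimate in (\ref{est2}). In particular $g$ is locally $C^{1,1}$. The fields $F_j$ are locally bounded, so $F_j\rightharpoonup F=dA$.

To obtain strong convergence we use the device of Ref.~\cite{Muller}. After step $j$, choose a mollifier $\varrho_j$ of radius below $2^{-j}$, in the charts of a fixed locally finite atlas, such that
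\[
\|F_j*\varrho_j-F_j\|_{L^1(M_j)}<2^{-j}.
\]
Take all later modifications so small that also
\[
\|(F-F_j)*\varrho_j\|_{L^1(M_j)}<2^{-j}.
\]
This is possible because $F-F_j=d(A-A_j)$ and the derivative can be moved onto $\varrho_j$. Since $F*\varrho_j\to F$, we obtain $F_j\to F$ in $L^1_{\rm loc}$.

Along a subsequence, $F_j\to F$ and $\theta\to1$ almost everywhere. Therefore $F=bf$ with $f\in{\cal N}$ and $P_f(n,n)\le\sinh^2\delta$. This gives $F\wedge F=0$, ${\cal F}=b^2/2$ and the second estimate in (\ref{est2}).

By (\ref{bound}), $Z_j\to P_f$ almost everywhere, with local bounds. Equation (\ref{state}) then gives
\[
G[g_j]\to\kappa^2(qP_f-\rho g)\quad\text{in }L^1_{\rm loc}.
\]
On the other hand $G[g_j]\rightharpoonup G[g]$, because the metrics converge in $C^1_{\rm loc}$ with locally bounded second derivatives. Thus $G[g]=\kappa^2T$ almost everywhere, and Theorem 1 is proved. $\square$

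\end{document}
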